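\documentclass[a4paper,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{Val}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dl}{\vartheta}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}

\title{Deciding Termination in One-Counter Markov Decision Processes
with Counter-Dependent Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study one-counter Markov chains, Markov decision processes, and games
whose transition probabilities are rational functions of the counter. For
decision processes, we decide whether a regular set of configurations is
reached almost surely under all strategies, and we approximate the minimal
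probability of reaching it up to any given error. It follows that
decisiveness of one-counter machines with polynomial weights is decidable,
a case left open by Finkel, Haddad, and Ye. We also decide whether the
expected termination time of a chain is finite, and we compute the control
states of a game from which termination can be forced almost surely for
every counter value.
\end{abstract}

\section{Introduction}

Finite automata with random transitions and one unbounded counter are a
basic model of queues, populations, and probabilistic programs. Their
algorithmic theory largely assumes that transition probabilities are the
same for all positive counter values. Many systems violate this
assumption. Customers abandon a queue, and molecules react, at rates that
depend on how many of them there are. This paper is about \emph{rational
one-counter Markov decision processes (OC-MDPs)}. In a configuration $q(n)$,
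given by a control state $q$ and a counter value $n$, a controller selects
an action. The action changes the control state and the counter at random,
with probabilities that are rational functions of~$n$. Without a
controller we speak of a \emph{chain}. Chains include the level-dependent
quasi-birth-death processes with polynomial weights.

For constant probabilities, almost-sure termination is decidable
\cite{BBEKW,BBE}, and both the optimal termination probability \cite{BBEK}
and the minimal expected termination time \cite{BKNW} can be approximated.
Counter-dependent probabilities were studied by Finkel, Haddad, and
Ye~\cite{FHY}. A chain is \emph{decisive} for a target $T$ \cite{ABM} if it
almost surely reaches either $T$ or a configuration from which $T$ is
unreachable. This is the condition under which path enumeration
approximates the probability of reaching~$T$. It is shown in \cite{FHY}
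that decisiveness is undecidable for one counter with unrestricted weights.
It is also shown to be decidable for polynomial weights if the machine is
\emph{homogeneous}, which roughly means that the control state evolves as
an irreducible chain that ignores the counter. The general polynomial case
was left open and, as far as we know, has remained so. We settle it as part
of the following results.

\begin{itemize}
\item \emph{\bfseries Minimal reachability probabilities in rational
  OC-MDPs can be approximated, and equality to $1$ is decidable.} The
  target is any regular set of configurations. For chains, we obtain that
  decisiveness and recurrence are decidable, and that reachability
  probabilities can be approximated even when the chain is not decisive.
\item \emph{\bfseries Finiteness of the expected termination time in a
  chain is decidable.} Hence one can tell whether a configuration is
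  transient, null recurrent, or positive recurrent.
\item \emph{\bfseries Counterless strategies suffice to force termination
  in games.} We compute the control states from which a player can force
  termination almost surely for every initial counter value, provided that
  the available transitions are the same for all positive counter values.
\end{itemize}

The method comes from Br\'azdil, Ku\v{c}era, Novotn\'y, and
Wojtczak~\cite{BKNW}. They add a \emph{potential} $z_q$ to the counter so
that the sum changes on average at least by a computable \emph{trend}. The
sign of the trend in each component, together with optional stopping,
then describes large counter values well enough to truncate the counter.
In our setting this cannot be applied to the counter itself. The drift may
vanish as $n$ grows, and so may the probabilities of moving between control
states. Suppose, for example, that one state increments the counter and is
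left with probability $a/n$, while another decrements it and is left with
probability $b/n$. In the limit the two states do not communicate. The
chain is transient if $a<b$, null recurrent if $b\leq a\leq b+1$, and
positive recurrent if $a>b+1$.

We therefore attach potentials to the \emph{logarithm} of the counter. In
Section~\ref{sec:chains} we eliminate, one at a time, the control states
that are left before $\log n$ changes noticeably. In the remaining states,
$\log n$ behaves to first order like a Brownian motion whose drift and
variance are modulated by a finite chain with \emph{constant} rates. Each
bottom component $C$ of this finite chain has a trend $x_C$ and potentials
$z_q$, and there are two cases.
\smallskip

\noindent\textit{Case~(A), all $x_C\leq 0$.} Then $\sqrt{\log n+z_q}$
extends to a supermartingale of the original chain. The counter almost
surely does not tend to infinity.
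\smallskip

\noindent\textit{Case~(B), some $x_C>0$.} Then $n^{-\alpha}(1-\alpha z_q)$
extends to a supermartingale for a small $\alpha>0$. This bounds the
probability of ever returning to small counter values.
\smallskip

In Section~\ref{sec:mdps} we pass from chains to OC-MDPs. Our
supermartingales are definable in an o-minimal structure. For this reason,
any two of them can be rescaled to agree in a chosen control state, and
then glued together. Sections~\ref{sec:time} and~\ref{sec:games} treat
expected time and games. We prove no complexity bounds. We also leave open
the \emph{maximal} reachability probability, and the expected termination
time in the presence of a controller.
\smallskip

\noindent\textbf{Related work:}
Martingales with potentials were used for one-counter models in
\cite{BKK,BBEK} before \cite{BKNW}. Exact thresholds for optimal termination
probabilities are Positivity-hard already with constant
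probabilities~\cite{PB}. The interval strategies of \cite{AMNR} induce
chains whose probabilities are piecewise constant or periodic in the
counter. Logarithms and powers as Lyapunov functions for vanishing drift go
back to Lamperti~\cite{Lamperti}. His criteria were extended to several
control states in \cite{GW,LW}, assuming that the transitions between
control states converge to an irreducible matrix. Polynomial rates with a
single control state are classified in~\cite{XHW}. We need no
irreducibility, and we allow control. Our elimination is an operator
version of stochastic complementation~\cite{Meyer}. That positivity forces
an operator to have order at most two is a classical phenomenon (see, e.g.,
\cite{Pawula}). The induction that splits the actions of one state follows
Gimbert~\cite{Gimbert}, and o-minimality was applied to stochastic games
in~\cite{BGV}. The final approximation loop is the path enumeration of
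\cite{IN,ABM}.

\section{Preliminaries}

\begin{definition}[Rational OC-MDP]
A \emph{rational OC-MDP} $\A$ has a finite set $Q$ of \emph{control states},
finite non-empty sets $A(q)$ of \emph{actions}, and integers
$n_0\geq W\geq 1$. Its \emph{configurations} are the pairs $q(n)$ with
$q\in Q$ and integer $n\geq 0$. For each $q\in Q$ and $a\in A(q)$, we are
given
\begin{itemize}
\item a set of \emph{rules} $(d,r)\in\{-W,\dots,W\}\times Q$, each with a
  rational function $p\in\Qset(n)$ that is positive at all integers
  $n\geq n_0$, where these functions sum to~$1$;
\item for each $n<n_0$, a finitely supported rational distribution over
  configurations.
\end{itemize}
If $n\geq n_0$, playing $a$ in $q(n)$ leads to $r(n+d)$ with probability
$p(n)$. Otherwise the given distribution is used. We call $\A$ a
\emph{chain} if every $A(q)$ is a singleton.
\end{definition}

\noindent
One-counter machines with polynomial weights and tests against constants
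are chains, because for large $n$ the set of enabled transitions is fixed.

The rules form the \emph{control graph} on $Q$. A bottom strongly connected
component (BSCC) of this graph is \emph{flat} if the updates $d$ sum to $0$
along each of its cycles. A \emph{sink} is a state $q$ whose only rule,
under every action, is $(0,q)$.
\smallskip

\noindent\textbf{Strategies and Reachability.}\quad
A strategy assigns a distribution over actions to each history. It is
\emph{counterless} if it fixes one action in each control state, and then
it turns $\A$ into a chain. A set $T$ of configurations is \emph{regular} if
$\{n\mid q(n)\in T\}$ is ultimately periodic for each $q$. The \emph{value}
$\val(c)$ is the infimum, over all strategies, of the probability of
reaching $T$ from~$c$. Termination is the case $T=\{q(0)\mid q\in Q\}$.

Let $Z$ be the set of configurations from which some strategy avoids $T$
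surely. From each $c\notin Z$, all strategies reach $T$ within a fixed
number of steps with a probability bounded away from~$0$. Hence, under
every strategy,
\begin{equation}\label{eq:recur}
\text{almost no run avoids $T$ and visits some $c\notin Z$ infinitely often.}
\end{equation}
The next fact is a special case of reachability analysis for alternating
pushdown systems.

\begin{fact}[\cite{BEM}]\label{fact:reg}
For a regular $T$, the set $Z$ is effectively regular. So is the set of
configurations reachable from a given one without passing through~$T$.
\end{fact}

Except in Section~\ref{sec:games}, we store the counter modulo the period
of $T$ in the control state and increase $n_0$. We may then assume that for
$n\geq n_0$ we have $q(n)\in T$ iff $q$ belongs to a fixed set $Q_T$. We
turn the states of $Q_T$ into sinks, which does not change the value.
\smallskip

\noindent\textbf{Barriers and Escape Certificates.}\quad
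A real function is \emph{definable} if it is first-order definable, with
parameters, in $(\Rset,+,\cdot,<,\exp)$. This structure is
o-minimal~\cite{Wilkie}. Consequently, near $+\infty$ and just to the right
of $0$, a definable function of one variable is twice differentiable, and
the function and its first two derivatives have constant signs~\cite{vdD}.
Definable functions are closed under composition, inverses, and minima.

Let $f=(f_q)_{q\in Q}$ be a family of functions defined for all large real
$n$. Put $(P_af)_q(n)=\sum p(n)f_r(n+d)$, where the sum is over the rules of
$q$ and $a$. In a chain we omit $a$. We call $f$ \emph{excessive} if
$(P_af)_q(n)\leq f_q(n)$ for all $q$, all $a\in A(q)$, and all large~$n$.
Minima of excessive families are excessive. By Jensen's inequality, so is
$\psi\circ f$ for a concave non-decreasing $\psi$.

\begin{definition}
A definable excessive family $f$ is a \emph{barrier} if $f_q\to\infty$ for
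all $q$. It is an \emph{escape certificate} if all $f_q$ are positive and
$f_q\to 0$ for some $q$. An escape certificate is \emph{normal} if each
$f_q$ either tends to $0$ or is eventually equal to~$1$.
\end{definition}

\noindent
If $f$ is an escape certificate and $\lambda$ is large, then
$\min(1,\lambda f)$ is a normal one.

\section{Reachability Probabilities}

This section establishes our main result.

\begin{theorem}\label{thm:main}
Let $\A$ be a rational OC-MDP, $T$ a regular set, and $c$ a configuration.
\begin{enumerate}
\item It is decidable whether $\val(c)=1$.
\item Given a rational $\eps>0$, one can compute a rational number within
  $\eps$ of $\val(c)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For chains, decisiveness for a regular target and recurrence of a
configuration are decidable. For continuous-time one-counter chains with
rational functions as rates, it is decidable whether explosion has positive
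probability.
\end{corollary}
\begin{proof}
Decisiveness says that the regular set $T\cup Z$ is reached almost surely.
A configuration $c$ is recurrent iff each of its successors reaches $\{c\}$
almost surely. For explosion, add a new sink. In a configuration with total
rate $\lambda$, go to the sink with probability $1/(1+\lambda)$, and take a
transition of rate $\rho$ with probability $\rho/(1+\lambda)$. The sink is
avoided with probability $\E\prod_i\lambda_i/(1+\lambda_i)$, where
$\lambda_i$ are the total rates along the original jump chain. This is
positive iff $\sum_i1/\lambda_i<\infty$ with positive probability, which is
the standard criterion for explosion. \qed
\end{proof}

The theorem rests on the following description of large counter values.

\begin{proposition}\label{prop:main}
One can compute a set $X\subseteq Q\setminus Q_T$ with these properties.
\begin{enumerate}
\item[(A)] Under every strategy, almost every run whose counter tends to
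  infinity visits $X\cup Q_T$ infinitely often.
\item[(B)] Given a rational $\eps>0$, one can compute $\ell\geq n_0$ such
  that $\val(q(n))\leq\eps$ for all $q\in X$ and $n\geq\ell$.
\end{enumerate}
\end{proposition}

We first derive Theorem~\ref{thm:main} from the proposition. Fix
$\eps\in(0,1)$ and the corresponding $\ell$, and let
$Z_\ell=Z\cup\{q(n)\mid q\in X,\ n\geq\ell\}$. Consider a run that avoids
$T\cup Z_\ell$. Either it visits some configuration outside $Z$ infinitely
often, or its counter tends to infinity and it visits $X\cup Q_T$ only
finitely often. By \eqref{eq:recur} and (A), such runs have probability~$0$
under every strategy. Let $b$ be the supremum of the probabilities of
reaching $Z_\ell$ before $T$ from $c$. The value is at most $\eps$ on
$Z_\ell$, so
\begin{equation}\label{eq:sandwich}
 1-b\ \leq\ \val(c)\ \leq\ 1-(1-\eps)\,b .
\end{equation}
In particular, $\val(c)=1$ iff $b=0$. This is decidable by
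Fact~\ref{fact:reg}, which proves Part~1.

For Part~2, let $a_h$ be the minimal probability of reaching $T$ within $h$
steps. Let $b_h$ be the maximal probability of reaching $Z_\ell$ before $T$
within $h$ steps. Both are computable, and $b_h$ increases to $b$. Also,
$a_h$ increases to $\val(c)$. Indeed, by finite branching the limit is a
fixed point of the Bellman operator, and choosing minimizing actions keeps
the probability of $T$ at most this limit. We have
$a_h\leq\val(c)\leq 1-(1-\eps)b_h$, and by \eqref{eq:sandwich} the gap
between these bounds converges to at most $\eps$. We increase $h$ until the
gap is at most $2\eps$. Running this with $\eps/2$ proves Part~2.

\subsection{One-counter chains}\label{sec:chains}

\begin{proposition}\label{prop:chain}
There is an algorithm that, given a chain, does one of the following.
\begin{enumerate}
\item[(A)] It reports, correctly, that the chain has a barrier.
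\item[(B)] It returns a normal escape certificate that is semi-algebraic
  over $\Qset$ and equals $1$ in all sinks.
\end{enumerate}
\end{proposition}

We may assume that every flat component is a sink. Indeed, a flat component
$B$ has integers $\zeta_r$, $r\in B$, such that $n+\zeta_r$ is preserved by
its rules. Replace $B$ by a sink $s$, and replace each rule $(d,r)$ entering
$B$ by $(d+\zeta_r,s)$. An excessive family of the new chain gives one of
the old chain by putting $f_r(n)=f_s(n+\zeta_r)$.

\paragraph{Formal operators.}
Write $\dl=n\frac{d}{dn}$, which is differentiation with respect to
$\log n$. Let $\D$ be the ring of formal series
\[
 Y=\sum_{i\leq k}n^i\,Y_i(\dl),\qquad Y_i\in\Qset[\dl],
\]
where $i$ ranges over integers and $\dl\,n^i=n^i(\dl+i)$. If $Y_k\neq0$,
then $k=\deg Y$ and $Y_k$ is the \emph{leading polynomial}. If $Y_k$ is a
constant, then $Y$ is invertible by a geometric series. We call $Y$
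\emph{positive} if $Y=0$ or $Y_k$ is a positive constant. Sums, products,
and inverses of positive elements are positive, and no cancellation of
leading terms occurs.

A rational function belongs to $\D$ through its expansion at infinity. The
shift by $d$ belongs to $\D$ through its Taylor series
$\sum_j\frac{d^j}{j!}\,n^{-j}\,\dl(\dl-1)\cdots(\dl-j+1)$. Thus $P$ becomes a
$Q\times Q$ matrix over $\D$ with positive entries of degree at most~$0$.
The ring $\D$ acts on Laurent series in $1/n$, and $P\one=\one$.

We also apply operators to actual functions. A smooth $f$ has \emph{order}
$s$ if $\dl^jf=O(n^s)$ for all $j\geq0$. By $Yf$ we mean the result of
applying the finitely many terms of $Y$ with $i\geq-K$, for a large $K$.
Then
\[
 Yf=n^k\bigl(Y_k(\dl)f+O(n^{s-1})\bigr).
\]
By Taylor's theorem, the true value of $Pf$ differs from the truncated one
by $O(n^{s-K-1})$. Likewise, truncation disturbs $Y(Y'f)=(YY')f$ only by
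$O(n^{s-K+c})$, where $c$ depends only on the degrees. So, by choosing $K$
large, we can make these errors $O(n^{-j})$ for any prescribed $j$. We write
$\approx$ for equality up to such an error. The constants involve only
finitely many $\dl^jf$ on $[n-W,n+W]$. The estimates are therefore uniform
over families of functions for which these derivatives are uniformly
bounded by multiples of~$n^s$. In inequalities, $Pf$ always denotes the true
value.

\paragraph{Elimination of fast states.}
The next lemma is proved in Appendix~\ref{app:elim}.

\begin{lemma}\label{lem:elim}
One can compute a partition $Q=M\uplus S$, with all sinks in $S$, such that
the following holds.
\begin{enumerate}
\item The matrix $I-P_{MM}$ has an inverse $G$ over $\D$ with positive
  entries. We have $G_{mm'}\neq0$ iff $m'$ is reachable from $m$ inside $M$.
\item Put $E=GP_{MS}$ and $R=P_{SS}-I+P_{SM}E$. For each non-sink $q\in S$,
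  row $q$ of $R$ is non-zero. If $k_q$ is its largest degree, then its terms
  of degree $k_q$ are $n^{k_q}\Lambda_q$, where
  \begin{equation}\label{eq:gen}
   \Lambda_qf\ =\ v_q\,\dl^2f_q+\beta_q\,\dl f_q
     +\sum_{r\neq q}a_{qr}\,(f_r-f_q)
  \end{equation}
  with $v_q\geq0$ and $a_{qr}\geq0$.
\item For each non-sink $q\in S$ we have $(v_q,\beta_q)\neq(0,0)$.
\end{enumerate}
All entries of $G$, $E$, and $R$ can be computed to any order.
\end{lemma}

Item~1 has three consequences. The entries of $E$ and the off-diagonal
entries of $R$ are positive. Since $P\one=\one$, we have $E\one=\one$ and
$R\one=0$. Hence $E$ has degree at most $0$, and its terms of degree $0$ form
a stochastic matrix $\bar E$.

Let $f$ and $g$ be families of finite order on $S$ and $M$, respectively.
Define $u=f$ on $S$ and $u=Ef+Gg$ on $M$. The definitions of $G$, $E$, and
$R$ give
\begin{equation}\label{eq:ext}
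 Pu-u\approx-g\ \text{ on }M,\qquad Pu-u\approx Rf+P_{SM}Gg\ \text{ on }S.
\end{equation}
Take $g=n^{-J}\one$, choosing first $J$ and then $K$ large. The resulting $u$
is called a \emph{lift} of $f$. For large $n$, it satisfies
\begin{equation}\label{eq:lift}
 Pu<u\ \text{ and }\ u\approx Ef\ \text{ on }M,\qquad
 Pu-u\approx Rf\ \text{ on }S.
\end{equation}
A lift of a definable family is definable.

\paragraph{Trends and potentials.}
Consider the finite continuous-time chain on $S$ with rates $a_{qr}$, in
which sinks are absorbing. Call its BSCCs other than sinks \emph{ends}. The
\emph{trend} of an end $C$ with invariant distribution $\mu$ is
$x_C=\sum_{q\in C}\mu_q\beta_q$. We compute rational \emph{potentials}
$z_q$, $q\in S$, such that
\[
 b_q\ :=\ \beta_q+\sum_{r\neq q}a_{qr}(z_r-z_q)
\]
equals $x_C$ for $q$ in an end $C$, and equals $-1$ for the other non-sink
states. On an end this is a Poisson equation, which is solvable because
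$\beta-x_C$ has mean $0$ under $\mu$. On the transient states it is a
non-singular linear system. The algorithm answers (A) if all trends are at
most $0$, and (B) otherwise.

\paragraph{Part (A) of Proposition~\ref{prop:chain}.}
Put $t=\log n$ and $f_q=\sqrt{t+z_q}$ for $q\in S$. For a non-sink $q$, Taylor
expansion gives
\[
 \Lambda_qf=\frac{b_q}{2(t+z_q)^{1/2}}-\frac{w_q}{4(t+z_q)^{3/2}}+O(t^{-5/2}),
 \qquad w_q=v_q+\frac12\sum_{r\neq q}a_{qr}(z_r-z_q)^2 .
\]
Here $b_q\leq0$ and $w_q\geq0$. If $w_q=0$, then $v_q=0$ and $b_q=\beta_q$, so
$b_q<0$ by Item~3 of Lemma~\ref{lem:elim}. In either case,
$\Lambda_qf\leq-ct^{-3/2}$ for some $c>0$ and all large $n$.

Let $u$ be a lift of $f$. Since $f$ has order $1/2$, we get from
\eqref{eq:lift} that
\[
 (Pu-u)_q=n^{k_q}\bigl(\Lambda_qf+O(n^{-1/2})\bigr)<0
\]
for large $n$. We also have $Pu<u$ on $M$, and $Pu=u$ in sinks. Finally,
$u=\bar Ef+O(n^{-1/2})$ on $M$, so all components of $u$ tend to infinity.
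Thus $u$ is a barrier.

\paragraph{Part (B) of Proposition~\ref{prop:chain}.}
Let $x_C>0$. Put $f_q=n^{-\alpha}(1-\alpha z_q)$ for $q\in C$, and $f_q=1$ for
$q\in S\setminus C$. No rate leaves $C$, so for $q\in C$ we have
\[
 \Lambda_qf=n^{-\alpha}\bigl(-\alpha x_C+O(\alpha^2)\bigr).
\]
Fix a rational $\alpha\in(0,1)$ so small that the bracket is negative and
$f$ is positive. Let $u$ be a lift of $f$. Since $f$ has order $0$, we get
$(Pu-u)_q=n^{k_q}(\Lambda_qf+O(1/n))<0$ on $C$ for large $n$. On $M$ we have
$Pu<u$ and $u=\bar Ef+O(1/n)>0$. On $S\setminus C$ we have $u=1$. Hence
$\min(1,u)$ is excessive in all states, and it tends to $0$ on $C$. We return
$\min(1,\lambda u)$ for a large integer~$\lambda$.

Each $u_q$ is an explicit finite sum of rational multiples of rational
powers of $n$. Suitable $J$, $K$, and $\lambda$ can therefore be found by
search, using the decidability of the theory of real closed fields. \qed

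\subsection{General OC-MDPs}\label{sec:mdps}

With games in mind, we state the gluing lemma slightly more generally. Let
some control states be marked \emph{existential}, and call the others
\emph{universal}. In an existential state, the inequality in the definition
of an excessive family is required only for one action. Minima of
\emph{definable} excessive families are still excessive, because in each
state the minimum is eventually equal to one of its arguments. In an OC-MDP,
all states are universal.

\begin{lemma}\label{lem:glue}
Suppose that for every way of fixing one action in each universal state,
the resulting system has a barrier. Then the original system has a barrier.
The same holds for escape certificates.
\end{lemma}
\begin{proof}
We use induction on the number of actions. Let $q$ be a universal state
with at least two actions, and split $A(q)$ into two non-empty parts. The
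induction hypothesis gives families $f$ and $g$ for the two smaller systems.

Suppose that $f$ and $g$ are barriers. Then $f_q$ and $g_q$ are eventually
strictly increasing. The function $\psi=f_q\circ g_q^{-1}$ is definable and
increasing, and it tends to infinity. It is eventually concave or convex.
Exchanging $f$ and $g$ replaces $\psi$ by its inverse, so we may assume that
$\psi$ is concave. Then $\psi\circ g$ is a barrier for the second system, and
it agrees with $f$ in~$q$. Put $h=\min(f,\psi\circ g)$. In states other than
$q$, both arguments satisfy the required inequalities, and so does $h$. For
an action $a$ in the first part of $A(q)$ we have
$(P_ah)_q\leq(P_af)_q\leq f_q=h_q$. The second part is symmetric. Thus $h$ is
a barrier.

Now suppose that $f$ and $g$ are escape certificates, which we may take to
be normal. If $f_q$ is eventually $1$, then $f$ satisfies the inequality for
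every action of $q$, and we are done. The same applies to $g$. Otherwise,
$f_q$ and $g_q$ eventually decrease strictly to $0$. As before, we may assume
that $\psi=f_q\circ g_q^{-1}$ is increasing and concave on some
$(0,\delta]$. Extend it by the constant $\psi(\delta)$ to the right. Then
$\min(f,\psi\circ g)$ is excessive by the same argument. It is positive and
tends to $0$ in~$q$. \qed
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{prop:main}.}
Start with $X=\emptyset$. Let $\A_X$ be $\A$ with the states of $X$ turned
into sinks. Apply Proposition~\ref{prop:chain} to the chain of every
counterless strategy of $\A_X$. If some strategy yields an escape certificate
$f$, add to $X$ all $q$ with $f_q\to0$, and repeat. These states are not sinks
of $\A_X$, so the process stops after at most $|Q|$ rounds, and
$X\cap Q_T=\emptyset$.

\paragraph{Part (A).}
When the process stops, $\A_X$ has a barrier $f$ by Lemma~\ref{lem:glue}.
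Choose $N\geq n_0$ such that $f$ is positive from $N-W$ on, and its
inequalities hold from $N$ on. Fix a strategy of $\A$ and a time $i$. Evaluate
$f$ along the run from time $i$, and stop once the counter is below $N$ or the
control state is in $X\cup Q_T$. Conditionally on the first $i$ steps, this
is a non-negative supermartingale, so it converges almost surely to a finite
limit. Hence almost no run whose counter tends to infinity escapes being
stopped. Taking the union over $i$ proves (A).

\paragraph{Part (B).}
Let $q\in X$, and let $f$ and $\sigma$ be the certificate and the strategy
that added $q$. Eventually $f\leq1$ everywhere, and $f=1$ in the sinks of that
round. So $f$ is excessive also for the original $\A$ under $\sigma$, with
arbitrary actions in those sinks. Since $f$ is semi-algebraic, we can compute
$N\geq n_0$ such that these inequalities hold from $N$ on, and such that
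$0<f\leq1$ everywhere and $f=1$ on $Q_T$ from $N-W$ on.

Let $\kappa\in(0,1]$ be a rational lower bound for $f$ on the configurations
with counter in $[N-W,N)$. Play $\sigma$ from $q(n)$ with $n\geq N$, and stop
once the counter is below $N$ or the control state is in $Q_T$. The target
cannot be reached earlier, and $f\geq\kappa$ when we stop. Optional stopping
gives $\val(q(n))\leq f_q(n)/\kappa$. The right-hand side is semi-algebraic
and tends to $0$, so $\ell$ is computable. \qed

\section{Expected Termination Time}\label{sec:time}

\begin{theorem}\label{thm:time}
Given a chain, a regular set $T$, and a configuration $c$, it is decidable
whether the expected number of steps needed to reach $T$ from $c$ is finite.
In particular, positive recurrence is decidable.
\end{theorem}

By Theorem~\ref{thm:main}, we may assume that $T$ is reached almost surely.
Call a configuration \emph{relevant} if it is reachable from $c$ without
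passing through $T$. Using Fact~\ref{fact:reg}, we keep only the control
states that occur in infinitely many relevant configurations. This set is
closed under the rules. Its only flat components are the sinks in $Q_T$,
since any other one would trap the run with positive probability. If only
sinks remain, or no state at all, the expected time is finite.

For a large $N$, let $H(q,n)\in[0,\infty]$ be the expected number of steps from
$q(n)$ until the counter is below $N$ or the control state is a sink. Apply
Lemma~\ref{lem:elim}. Below, $q$ and $r$ range over the non-sink states of
$S$, except in $a_q=\sum_{r\in S\setminus\{q\}}a_{qr}$. The Laurent series
$s_q=1+(P_{SM}G\one)_q$ has a positive leading coefficient and degree at
least~$0$. Let $(\alpha_q)$ be the least integer vector with
\begin{equation}\label{eq:exp}
 \alpha_q+k_q\geq\deg s_q,\qquad
 \alpha_q+k_q\geq\alpha_r+\deg R_{qr}\quad(r\neq q,\ R_{qr}\neq0).
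\end{equation}
It exists because $\deg R_{qr}\leq k_q$, and it is found by a longest-path
computation. The terms of degree $0$ in $R$ do not contain $\dl$, so
$k_q\leq-1$ and $\alpha_q\geq1$.

Let $\rho_q$ be the leading coefficient of $s_q$ if the first constraint in
\eqref{eq:exp} is tight, and $0$ otherwise. Define $\rho_{qr}$ from $R_{qr}$ and
the second constraint in the same way. Put
\[
 \Gamma_q(y)=(v_q\alpha_q^2+\beta_q\alpha_q-a_q)\,y_q
   +\sum_{r\neq q}\rho_{qr}\,y_r+\rho_q .
\]
If $f_r=y_rn^{\alpha_r}$, and $f=0$ in sinks, then
\begin{equation}\label{eq:gamma}
 (Rf)_q+s_q=n^{k_q+\alpha_q}\bigl(\Gamma_q(y)+O(1/n)\bigr).
\end{equation}

\begin{proposition}\label{prop:time}
Consider the linear system $y_q>0$, $\Gamma_q(y)<0$ for all $q$.
\begin{enumerate}
\item[(A)] If it has a solution and $N$ is large enough, then $H$ is finite
  everywhere.
\item[(B)] If it has no solution, then there is $q$ such that $H(q,n)=\infty$
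  for all large $n$.
\end{enumerate}
\end{proposition}

This implies Theorem~\ref{thm:time}. In case (B), some relevant configuration
has infinite expected time, and hence so has $c$. In case (A), observe the run
only in $T$ and in the finitely many relevant configurations with counter
below $N$. The observed process is absorbed in $T$ after finitely many steps
on average, and its steps have bounded expected duration.

For Part~(A), take $f$ as in \eqref{eq:gamma} and $g=\one$ in \eqref{eq:ext}.
For large $n$, the resulting $u$ is non-negative because $E$ and $G$ have
positive entries. It satisfies $Pu-u\leq-1/2$ outside the sinks. Optional
stopping gives $H\leq2u$. Part~(B) is proved in Appendix~\ref{app:time}.

\section{Games}\label{sec:games}

A \emph{rational one-counter game} is a rational OC-MDP whose control states
are divided between two players, Max and Min. The owner of a state selects
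the action. We assume $n_0=W=1$, so the same rules are available for all
positive counter values. A configuration is \emph{winning} if Max has a
strategy that reaches counter value $0$ almost surely against every strategy
of Min.

\begin{theorem}\label{thm:games}
The set $U$ of control states $q$ such that $q(n)$ is winning for every $n$ is
computable. One computable counterless strategy wins from all these
configurations. For $q\notin U$, only finitely many $q(n)$ are winning.
\end{theorem}

The proof, in Appendix~\ref{app:games}, uses both halves of
Lemma~\ref{lem:glue}. Gluing barriers over the choices of Min verifies a
counterless strategy of Max. Gluing escape certificates over the choices of
Max shows that no other strategy does better.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:elim}}\label{app:elim}

Item~1 holds for $M=\emptyset$. We show that Item~1 implies Item~2, and that
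$M$ can be enlarged whenever Item~3 fails.

\paragraph{Item 1 implies Item 2.}
Since $E\one=\one$, every state of $M$ has a path to $S$. Fix a non-sink
$q\in S$. Call a path from $q$ an \emph{excursion} if it has positive length,
ends in $S$, and has all its inner states in $M$.

Some excursion ends in a state other than $q$ or has a non-zero total update.
Suppose not. Then every state reachable from $q$ can reach $q$, so these
states form a BSCC. All closed walks through $q$ have total update $0$. Every
cycle of the BSCC can be inserted into such a walk, so the BSCC is flat. Then
$q$ is a sink, a contradiction. Fix one such excursion $e$.

Let $(g_r)_{r\in S}$ be real polynomials with
\begin{equation}\label{eq:test}
 g_q(0)=g_q'(0)=0,\qquad g_q''(0)>0,\qquad g_r(0)>0\quad(r\neq q).
\end{equation}
Choose $\delta>0$ so that all of them are positive on $[-2\delta,2\delta]$,
apart from the value $g_q(0)$. For a large integer $\nu$, put
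$f_r(n)=g_r(\log(n/\nu))$. Let $u=f$ on $S$ and $u=Ef$ on $M$. In the window
$|\log(n/\nu)|\leq2\delta$, every $\dl^jf_r$ is bounded uniformly in $\nu$. So
\eqref{eq:ext} holds there uniformly, with zero in place of its~$g$.

Let $\omega_0,\omega_1,\dots$ be the run from $q(\nu)$. Let $\tau\geq1$ be the
first time when the control state is in $S$ or the counter $n$ satisfies
$|\log(n/\nu)|>\delta$. Each rule has probability at least a fixed power of
$1/\nu$ in the window, and $S$ is reachable from $M$ in at most $|Q|$ steps.
Hence $\E\tau$ is bounded by a power of $\nu$ that does not depend on the
truncation order $K$. By optional stopping,
\[
 \E\,u(\omega_\tau)\ =\ u(\omega_0)+\E\sum_{i<\tau}(Pu-u)(\omega_i)
 \ \approx\ (Rf)_q(\nu),
\]
because $u(\omega_0)=0$ and the terms with $i\geq1$ are $\approx0$.

For large $\nu$ we have $u(\omega_\tau)\geq0$. This is clear if the control
state is in $S$. If it is in $M$, then $\delta<|\log(n/\nu)|\leq2\delta$, where
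all $g_r$ are bounded away from $0$, and $u=\bar Ef+O(1/\nu)$. Further, the run
follows $e$ with probability at least a fixed power of $1/\nu$. In that case
$u(\omega_\tau)$ is at least a constant times $\nu^{-2}$. Thus
$\E\,u(\omega_\tau)\geq\nu^{-c}$ for some $c$ independent of $K$. Taking $K$
large shows that row $q$ of $R$ is non-zero.

Write the terms of degree $k_q$ in this row as
$n^{k_q}\sum_{r,j}c_{rj}\dl^jf_r$. Dividing by $\nu^{k_q}$ and letting
$\nu\to\infty$, we get
\[
 \sum_{r,j}c_{rj}\,g_r^{(j)}(0)\ \geq\ 0
\]
for all polynomials satisfying \eqref{eq:test}. The numbers $g_q^{(j)}(0)$ for
$j\geq3$, and $g_r^{(j)}(0)$ for $r\neq q$ and $j\geq1$, are arbitrary reals.
Their coefficients therefore vanish. The numbers $g_q''(0)$ and $g_r(0)$ for
$r\neq q$ are arbitrary positive reals, so their coefficients are
non-negative. Finally, $R\one=0$ gives $\sum_rc_{r0}=0$. This is the form
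\eqref{eq:gen}.

\paragraph{Enlarging $M$.}
Suppose that $v_q=\beta_q=0$ for a non-sink $q\in S$. Since $\Lambda_q\neq0$,
the element $-R_{qq}$ has the positive constant $\sum_{r\neq q}a_{qr}$ as its
leading polynomial. So it has a positive inverse $Y$. Let $M'=M\cup\{q\}$. The
Schur complement of $I-P_{MM}$ in $I-P_{M'M'}$ is $-R_{qq}$, and hence
\[
 (I-P_{M'M'})^{-1}=
 \begin{pmatrix}
  G+GP_{Mq}YP_{qM}G\ \ & GP_{Mq}Y\\
  YP_{qM}G & Y
 \end{pmatrix}.
\]
All entries are positive. There is no cancellation, so the non-zero entries
correspond exactly to paths inside $M'$. Thus $M'$ satisfies Item~1. After at
most $|Q|$ such steps, Item~3 holds.

The procedure is effective. Sums and products of series can be computed to
any order, and so can the inverse of a series with a known constant leading
polynomial. To find $k_q$, we compute row $q$ from degree $0$ downwards. This
search ends because the row is non-zero. \qed

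\subsection{Proof of part (B) of Proposition~\ref{prop:time}}\label{app:time}

Consider the graph with an edge $q\to r$ whenever $\rho_{qr}>0$. By the
minimality of $(\alpha_q)$, every state has a path in this graph to a state
$r$ with $\rho_r>0$. Along an edge we have $\alpha_q\leq\alpha_r$. So on each
strongly connected component $C$, the exponents have a common value
$\alpha_C$, and $\rho_{qr}=a_{qr}$ for distinct $q,r\in C$.

For real $\gamma$, let $A_C(\gamma)$ be the $C\times C$ matrix with diagonal
entries $v_q\gamma^2+\beta_q\gamma-a_q$ and off-diagonal entries $a_{qr}$. By
the Perron--Frobenius theorem, it has a simple real eigenvalue
$\lambda_C(\gamma)$ with positive left and right eigenvectors. This eigenvalue
is at least as large as every diagonal entry. If $\lambda_C(\alpha_C)<0$ for all
$C$, then large multiples of the right eigenvectors, chosen from the bottom
components upwards, solve the linear system. We may thus fix a component $C$
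with $\lambda_C(\alpha_C)\geq0$. We write $\alpha=\alpha_C$.

We use the following \emph{comparison principle}. Let $D$ be a finite set of
configurations with counter at least $N$. Suppose that $u\leq H$ on all
successors of $D$ outside $D$. Suppose also that each configuration in $D$
either satisfies $u\leq H$, or has a non-sink control state and satisfies
$Pu-u>-1$. Then $u\leq H$ on $D$. Indeed, at a positive maximum of $u-H$ we
would have $PH-H=-1$, and hence $P(u-H)>u-H$, which is impossible.

Put $\xi_q=\liminf_nH(q,n)/n^{\alpha_q}\in[0,\infty]$.

\begin{lemma}\label{lem:visc}
Let $y$ be a finite vector with $0\leq y\leq\xi$ and $y_q=\xi_q$. Then
$\Gamma_q(y)\leq0$.
\end{lemma}
\begin{proof}
Suppose that $\Gamma_q(y)>0$. Let $\eta\in(0,1)$ be small, let $\delta$ be
large, and then let $\nu$ be a large integer. Write
$\theta=\log(n/\nu)/\delta$ and $\chi=(1-\eta)(1-2\theta^2)$. Define
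\[
 f_q=\bigl(y_q+\eta-2(y_q+1)\theta^2\bigr)n^{\alpha_q},\qquad
 f_r=\chi\,y_rn^{\alpha_r}\quad(r\neq q),
\]
with $f=0$ in sinks. Define $u$ as in \eqref{eq:ext} with $g=\chi\one$. We check
the comparison principle for the set $D$ given by $|\theta|\leq1$.

Just outside $D$, the function $\chi$ is negative and bounded away from $0$.
So is each $f_r/n^{\alpha_r}$, including $r=q$, unless it is identically zero.
The entries of $E$ and $G$ are positive, so $u\leq0\leq H$ there.

Inside $D$, we have $Pu-u\approx-\chi\geq-1+\eta$ on $M$. In the states of
$S\setminus\{q\}$ we have $u\leq H$, by the definition of $\xi$. In the state
$q$ we have $H\geq(y_q-\eta)n^{\alpha_q}$, so $u>H$ is possible only if
$\theta^2<\eta$. At such points, the factors multiplying the powers of $n$ in
$f$ are within $O(\eta)$ of $y$, and $\chi$ is within $O(\eta)$ of $1$. Their
first two $\dl$-derivatives are $O(1/\delta)$. As in \eqref{eq:gamma}, we obtain
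\[
 (Pu-u)_q+1=n^{k_q+\alpha_q}\bigl(\Gamma_q(y)+O(\eta)+O(1/\delta)+o(1)\bigr)>0 .
\]

Hence $u\leq H$ on $D$. In particular,
$H(q,\nu)\geq(\xi_q+\eta)\nu^{\alpha_q}$ for all large $\nu$. This contradicts
the definition of $\xi_q$. \qed
\end{proof}

\begin{lemma}\label{lem:inf}
We have $\xi_q=\infty$ for all $q\in C$.
\end{lemma}
\begin{proof}
If $\xi_q=0$, then Lemma~\ref{lem:visc} with $y=\min(\xi,1)$ shows that
$\rho_q=0$ and that $\xi_r=0$ for all edges $q\to r$. Following a path to a state
with $\rho_r>0$ gives a contradiction. So $\xi$ is positive everywhere.

Suppose that $\xi$ is finite on $C$. Take $y=\xi$ on $C$ and $y=\min(\xi,1)$
elsewhere. Some state of $C$ has $\rho_q>0$ or an edge leaving $C$. By
Lemma~\ref{lem:visc}, the vector $A_C(\alpha)y_C$ is therefore non-positive and
non-zero. Multiplying by the left eigenvector gives $\lambda_C(\alpha)<0$, a
contradiction.

So $\xi_r=\infty$ for some $r\in C$. If $q\to r$ is an edge and $\xi_q<\infty$,
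then a large $y_r$ violates Lemma~\ref{lem:visc}. The claim follows because $C$
is strongly connected. \qed
\end{proof}

It remains to show that $H$ itself is infinite on $C$. The function $\lambda_C$
is analytic, being a simple eigenvalue. It is unbounded above on $\Rset$,
because $(v_q,\beta_q)\neq(0,0)$ and $v_q\geq0$. So there is
$\gamma\in(\alpha-1,\alpha)$ with $\lambda_C(\gamma)\neq0$. Note that $\gamma>0$.
Let $y^\gamma$ and $y^\alpha$ be positive right eigenvectors of $A_C(\gamma)$ and
$A_C(\alpha)$. On $C$, define
\[
 h=\begin{cases}
   n^\gamma y^\gamma&\text{if }\lambda_C(\gamma)>0,\\
   n^\alpha y^\alpha-n^\gamma y^\gamma&\text{if }\lambda_C(\gamma)<0,
 \end{cases}
\]
and put $h=0$ on $S\setminus C$. Then $h$ has order $\alpha$. For $q\in C$, we
have $h_q\to\infty$ and $\Lambda_qh\geq cn^\gamma$ for some $c>0$.

Let $-u$ be a lift of $-h$. Let $u'$ be a lift of the family that equals
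$n^{\alpha+2}$ on $C$ and $0$ on $S\setminus C$. On $C$, the difference $Pu-u$
is at least a positive multiple of $n^{k_q+\gamma}$, while
$Pu'-u'=O(n^{k_q+\alpha+2})$. Hence there is $N_1\geq N$ such that, for
$n\geq N_1$,
\[
 Pu\geq u\ \text{ and }\ Pu'\leq u'\ \text{ on }M,\qquad
 Pu-u\geq n^{-4}\,|Pu'-u'|\ \text{ on }C.
\]
Let $B\geq1$ bound $|u|+|u'|$ for counter values in $[N_1-W,N_1)$. Fix any
$L>0$, let $\nu$ be large, and put
\[
 w=L\,(u-\nu^{-2}u'-B).
\]
We check the comparison principle for $w$ and the set $D$ given by
$N_1\leq n\leq\nu^2$.
\begin{itemize}
\item Just below $D$, we have $w\leq0$ by the choice of $B$.
\item Just above $D$, we have $\nu^{-2}n^{\alpha+2}\geq n^{\alpha+1}$, which
  dominates $h$. Since $E$ has positive entries, \eqref{eq:lift} gives
  $u-\nu^{-2}u'\leq o(1)$ in all states. So $w\leq0$.
\item On $S\setminus C$, we have $w=-LB<0$.
\item On $M$, we have $Pw\geq w$.
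\item On $C$ with $n\leq\sqrt\nu$, we have $\nu^{-2}\leq n^{-4}$, and hence
  $Pw\geq w$.
\item On $C$ with $n>\sqrt\nu$, we have $w\leq Lh\leq H$ by
  Lemma~\ref{lem:inf}, because $\nu$ is large.
\end{itemize}
Thus $w\leq H$ on $D$. Letting $\nu\to\infty$, we get $L(h_q(n)-B)\leq H(q,n)$
for all $q\in C$ and $n\geq N_1$. Since $L$ is arbitrary and $h_q\to\infty$, it
follows that $H(q,n)=\infty$ for all large $n$. \qed

\subsection{Proof of Theorem~\ref{thm:games}}\label{app:games}

Let $V\subseteq Q$, and let $\sigma$ be a counterless strategy of Max. Call
$(V,\sigma)$ \emph{good} if the following holds. First, $V$ is closed under
$\sigma$ and under all actions of Min. Second, for every counterless strategy of
Min, the resulting chain on $V$ has no flat component, and the algorithm of
Proposition~\ref{prop:chain} answers (A) for it. The good pairs can be
enumerated.

\paragraph{If $(V,\sigma)$ is good, then $\sigma$ wins from all $q(n)$ with
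$q\in V$.}
Fixing $\sigma$ gives an OC-MDP on $V$ controlled by Min. It has a barrier by
Lemma~\ref{lem:glue}. As in Part~(A) of Proposition~\ref{prop:main}, the counter
tends to infinity with probability $0$ under every strategy. So almost every
non-terminating run visits some configuration infinitely often. By
\eqref{eq:recur}, it suffices to show that Min cannot avoid termination surely
from any configuration.

Suppose that she can. Then she wins an energy game in which chance is her
opponent. Winning strategies in energy games can be chosen to depend only on
the control state~\cite{BFLMS}. We thus get a chain with a barrier, without
flat components, and with a configuration from which counter value $0$ is
unreachable. From there, some configuration $q(n)$ is visited infinitely often
with positive probability, so $q(n)$ is recurrent.

All rules are available at positive counter values, so $q$ lies in a BSCC of
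the control graph. This BSCC has no cycle with negative total update, since
repeating it would reach counter value $0$. It is not flat, so it has a cycle
with positive total update. Hence some $q(n')$ with $n'>n$ is reachable from
$q(n)$. Returning to $q(n)$ would require a negative cycle. This contradicts the
recurrence of $q(n)$.

\paragraph{The states with infinitely many winning configurations form the set
of a good pair.}
Let $V$ be the set of these states, and assume that it is non-empty. A winning
strategy visits only winning configurations before termination. Therefore $V$ is
closed under the actions of Min, and each state of Max in $V$ has an action whose
rules stay in $V$. Restrict the game to $V$ and to these actions.

Suppose that no $\sigma$ makes $(V,\sigma)$ good. Then, for each $\sigma$, some
counterless strategy of Min yields a chain with answer (B) or with a flat
component $B$. In both cases the chain has an escape certificate. In the second
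case, take $1/(n+\zeta_r)$ for $r\in B$ and $1$ elsewhere, with $\zeta$ as in
Section~\ref{sec:chains}. Mark the states of Min as existential. By
Lemma~\ref{lem:glue}, the restricted game has an escape certificate $f$.

Choose $N\geq1$ such that, from $N$ on, $f$ is positive, its inequalities hold,
and all winning configurations have their control state in $V$. Choose $q$ with
$f_q\to0$, and a winning $q(n)$ with $n>N$ and $f_q(n)<\min_{r\in V}f_r(N)$. Let
Max follow a winning strategy from $q(n)$, and let Min play the actions for which
$f$ satisfies its inequalities. While the counter is above $N$, Max uses only
actions of the restricted game. By optional stopping, the counter reaches $N$
with probability at most $f_q(n)/\min_{r\in V}f_r(N)<1$. This is a
contradiction.

Together, the two parts show that $V=U$, and that $U$ is the largest set
occurring in a good pair. The strategy of that pair is the required one. \qed

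\end{document}
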